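\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sL}{\mathsf L}
\newcommand{\al}{\alpha}
\newcommand{\ls}[1]{(\!(#1)\!)}
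\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}
\title{Affine Schubert Varieties for Triality Groups\\ and Other Foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a simple group over $k\ls t$ that is either split and not simply laced, or ramified and not unitary. We show that its affine Schubert varieties are the scheme-theoretic intersections of its affine flag variety with Schubert varieties of a split simply laced group over the same field. The characteristic is arbitrary and wild ramification is allowed. For triality groups and outer forms of $E_6$, we also describe all affine flag varieties as functors of lattices. The main tool is a reducedness criterion which moves any nilpotent onto a maximal torus.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field, and put $K=k\ls t$ and $O=k\ps t$. A reductive group $G$ over $K$ has a loop group $LG\colon R\mapsto G(R\ls t)$. A point $x$ of its Bruhat--Tits building gives a parahoric group scheme $\cG_x$ and a subgroup $L^+\cG_x\colon R\mapsto\cG_x(R\ps t)$. The quotient
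\[
\Fl_{G,x}=LG/L^+\cG_x
\]
is an ind-projective ind-scheme \cite{PR,Ri}, called an affine flag variety, or an affine Grassmannian when $x$ is special. Its Schubert varieties are the reduced closures of the Iwahori orbits.

Applications to local models ask for two descriptions: of $\Fl_{G,x}$ by lattices, and of its Schubert varieties by conditions on these lattices. Descriptions of the first kind go back to Lusztig \cite{Lu} and, for unitary groups, to Pappas and Rapoport \cite{PR}. Zhao \cite{Zh} gave one for the ramified triality group, at one special vertex and in characteristic different from $2$ and $3$, as a step towards its local models.

The second problem is harder, because natural conditions tend to define non-reduced schemes. The conditions of Finkelberg and Mirkovi\'c \cite{FM} give reduced schemes in type $A$ \cite{KMWY}, but not always in types $B$, $D$, $E$, $F$ and $G$ \cite{BHY}. Louren\c{c}o, Richarz, Viehmann and Wedhorn \cite{LRVW} found conditions for essentially tame groups at the level of v-sheaves, which do not see nilpotents. In this paper we reduce the scheme-theoretic problem to split simply laced groups, for all simple groups except the ramified unitary ones.

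How does a ramified group sit inside a split one? The usual answer is Galois descent from a splitting field, which behaves badly under wild ramification. We stay over $K$ instead, and use an automorphism $\theta$ of a larger split group $H_0$, as in Table 1. All groups in the table are simply connected.
\begin{center}
\begin{tabular}{c|cccc|ccc}
 &\multicolumn{4}{c|}{split cases}&\multicolumn{3}{c}{ramified cases}\\ \hline
$G$&$B_n$, $n\ge3$&$C_n$, $n\ge 2$&$F_4$&$G_2$&${}^2D_n$, $n\ge4$&${}^2E_6$&${}^3D_4$, ${}^6D_4$\\
$H_0$&$D_{n+1}$&$A_{2n-1}$&$E_6$&$D_4$&$D_{n+1}$&$E_7$&$E_6$
\end{tabular}\\[3pt]
Table 1
\end{center}
In the split cases $\theta$ is a diagram automorphism. In the ramified cases $G$ is attached to a separable extension $E/K$ of degree $e=2$ or $3$, and $\theta$ is conjugation by an element $\tau$ built from a uniformizer of $E$. Every absolutely simple simply connected $K$-group is split simply laced, ramified unitary, or in the table. Our main theorem is:

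\begin{thm}\label{main}
Let $G$ and $H_0$ be as in Table 1, with no restriction on $\operatorname{char}k$.
\begin{itemize}
\item[(1)] The building of $G$ is the fixed set of $\theta$ in the building of $H_0$, and the affine Weyl group $W_G$ is the group of $\theta$-invariants in that of $H_0$. For each point $x$ of the building of $G$, the map $\Fl_{G,x}\to\Fl_{H_0,x}$ is a closed immersion.
\item[(2)] Take $x$ in the closure of the base alcove. For $v\in W_G$, let $Y_v\subset\Fl_{G,x}$ and $X_v\subset\Fl_{H_0,x}$ be the Schubert varieties. Then
\[
Y_v=X_v\cap\Fl_{G,x}\quad\text{as schemes.}
\]
In the split cases, $Y_v$ is the fixed-point scheme $X_v^\theta$.
\end{itemize}
\end{thm}

So any system of equations for $X_v$ restricts to one for $Y_v$, and the tangent spaces of $Y_v$ are cut out from those of $X_v$. The split cases contain the same statement for finite-dimensional flag varieties.

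For the ramified exceptional groups we make the ambient space explicit. Let $V$ be the minuscule representation of $H_0$, of dimension $27$ for triality groups and $56$ for ${}^2E_6$. Put $H=\Gm\cdot H_0\subset\GL(V)$, and let $\Omega\in\mathrm{End}(V\otimes V)$ be the integral Casimir operator of \S4. An \emph{$n$-chain} over a $k$-algebra $R$ is a decreasing family $(L_i)_{i\in\mathbb Z}$ of $R\ps t$-lattices in $V\otimes R\ls t$, with $L_{i+n}=tL_i$ and each $L_i/L_{i+1}$ projective over $R$. Each parahoric subgroup of $G$ comes from a point $x$ with a standard $n$-chain $\Lambda_\bullet$, for some $n$ divisible by $e$. Let $V^G$ denote the $G$-invariants in $V\otimes K$.

\begin{thm}\label{lat}
Let $G$ be of type ${}^3D_4$, ${}^6D_4$ or ${}^2E_6$, in any characteristic. Then $\Fl_{G,x}$ represents the functor sending $R$ to the set of $n$-chains $L_\bullet$ such that
\begin{itemize}
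\item[(1)] $\Omega(L_i\otimes L_j)\subset\sum_{a+b=i+j}L_a\otimes L_b$ for all $i,j$;
\item[(2)] $\tau L_i=L_{i+n/e}$ for all $i$;
\item[(3)] $L_0\cap(V^G\otimes_KR\ls t)=(\Lambda_0\cap V^G)\otimes_OR\ps t$;
\item[(4)] over each geometric point of $\operatorname{Spec}R$, the chain is $LH$-conjugate to $\Lambda_\bullet$.
\end{itemize}
Given (1), condition (4) is open and closed.
\end{thm}

At the vertex considered in \cite{Zh}, the special fiber of a local model is a single Schubert variety \cite{PZ}. The two theorems describe it as a scheme, in terms of lattices and of one Schubert variety of split $E_6$. We do not treat the mixed characteristic family, and we give no new equations for the simply laced varieties $X_v$.

The main step is a general criterion for reducedness (Theorem \ref{crit}). Suppose a family of thickened Schubert varieties is cut out by linear equations along the standard $\PP^1$-fibrations. Then a nilpotent of minimal codimension survives multiplication by simple reflections on either side. Moving far in both directions turns it into an infinitesimal loop in a maximal torus, where it can be excluded by a calculation in $\SL_2$.

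Several ideas come from earlier work. The $\PP^1$-recursion is close to Knutson's \cite{Kn}, and the limit is the semi-infinite limit of \cite{FM}. Folding an affine diagram by an element of length zero is familiar in characteristic zero \cite{FSS,BFM}. Theorem \ref{main}(2) is known for the finite symplectic flag variety \cite[Ch.~6]{LR}, and Fujita \cite{Fu} studied the folding of Newton--Okounkov polytopes of finite Schubert varieties. Models of buildings by norms are due to Bruhat and Tits \cite{BT} for classical groups and to Gan and Yu \cite{GY} for several exceptional ones; Ziegler \cite{Zi} gave a Tannakian version. Viewing a chain as an equivariant lattice on a ramified cover is the method of \cite{BS}.

\section{Simply laced envelopes}

Fix a pinning of $H_0$, with simple roots $\al_i$ and fundamental weights $\omega_i$ in Bourbaki's numbering. For each case we define a split group $H$ with derived group $H_0$, maximal torus $T$ and roots $\Phi$. We also define automorphisms $\theta$ and $\theta_0$ of $H$, subgroups $S\subset G\subset M\subset H$, and the Levi subgroup $\sL=Z_H(S)$. The automorphism $\theta_0$ preserves $T$, and acts on it by an element $w$ of prime order $e$.

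\emph{Split cases.} Take $H=H_0$, and let $\theta=\theta_0$ be the pinned diagram automorphism. Put $G=M=H^\theta$ and $S=T^\theta$, so that $\sL=T$. The roots of $G$ correspond to the $w$-orbits on $\Phi$, and its simple coroots are the orbit sums of the $\al_i^\vee$.

\emph{Ramified cases.} Take any $H$ with connected center; in types $E_6$ and $E_7$ take $H=\Gm\cdot H_0\subset\GL(V)$, where $V$ has highest weight $\omega_1$ or $\omega_7$. The second column of Table 2 defines a diagonal embedding of $\SL_e$ in a standard Levi subgroup $\sL$ with derived group $\SL_e^m$.
\begin{center}\small
\begin{tabular}{c|c|l|l}
$H_0$, $e$&simple coroots of $\SL_e$&simple roots of $G$&weights\\ \hline
$D_{n+1}$, $2$&$\al_n^\vee+\al_{n+1}^\vee$&$\al_i$ ($i\le n-2$);&$\omega_i$;\\
&&$\al_{n-1}+\al_n$, $\al_{n-1}+\al_{n+1}$&$\omega_n$\\ \hline
$E_7$, $2$&$\al_2^\vee+\al_5^\vee+\al_7^\vee$&$\al_1$; $\al_3$;&$\omega_1$; $\omega_3$;\\
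&&$\al_2+\al_4$, $\al_4+\al_5$;&$\omega_2$;\\
&&$\al_6+\al_7$, $\al_5+\al_6$&$\omega_7$\\ \hline
$E_6$, $3$&$\al_1^\vee+\al_5^\vee$, $\al_3^\vee+\al_6^\vee$&$\al_2$;&$\omega_2$;\\
&&$\al_1+\al_3+\al_4$, $\al_3+\al_4+\al_5$, $\al_4+\al_5+\al_6$&$\omega_1$
\end{tabular}\\[3pt]
Table 2
\end{center}
The first fundamental coweight of $\PGL_e$ pairs integrally with all $\al_i$ and has square length $m(e-1)/e<2$, so it is minuscule for $H_0$. Hence every root of $H$ restricts to zero or to a root of $\SL_e$. In particular $\mu_e$ is central in $H$, and the embedding extends to
\[
\iota\colon\GL_e\longrightarrow\sL,
\]
with the center of $\GL_e$ mapping to that of $H$. In types $E_6$ and $E_7$ we choose $\iota(z)=z$ on scalars.

Let $\varpi$ be a uniformizer of $E$, and identify $E$ with $K^e$ by the basis $1,\varpi,\dots,\varpi^{e-1}$. Put $\tau=\iota(\varpi)$, and let $\tau_0$ be the image under $\iota$ of the companion matrix of $X^e-t$. Let $\theta$ and $\theta_0$ be conjugation by $\tau$ and $\tau_0$. Then $w$ is a Coxeter element of $\sL$. Let $M$ be the centralizer of the torus $\iota(\Res_{E/K}\Gm)$, let $G$ be its derived group, and let $S$ be the connected center of $\sL\cap H_0$.

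Over a separable closure, diagonalize $E$ inside $\GL_e$. Then $M$ becomes the Levi subgroup whose roots vanish on the diagonal torus of $\SL_e$. The Galois group acts on $X^*(T)$ through its permutation action on the conjugates of $\varpi$ and the inclusion of $\mathfrak S_e$ in the Weyl group of $\sL$. The third column of Table 2 lists the simple roots of $M$, with semicolons separating the Galois orbits. Thus $G$ is the quasi-split simply connected group of Table 1 attached to $E$, and $S$ is a maximal split torus of $G$.

In all cases, put $T_G=Z_G(S)$ and $T_M=Z_M(S)$. For a Borel subgroup $B\supset T_G$ of $G$, the simple coroots give an isomorphism $T_G\cong\prod_b\Res_{K_b/K}\Gm$. Here $b$ runs over the relative simple roots, and $K_b$ is $K$ or $E$. We write $\chi_b$ for the projections and $O_b$ for the valuation ring of $K_b$.

\begin{lm}\label{alg}
\begin{itemize}
\item[(1)] For each $B$ and $b$, some Weyl module of $H_0$ over $K$ has a nonzero subspace $V_b$ with the following properties. It is a $K_b$-vector space on which $T_G$ acts through $\chi_b$. On every $B$-dominant vector of $X_*(S)_\RR$, the $S$-weight of $V_b$ is maximal among the $S$-weights of the module.
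\item[(2)] $M=G\rtimes D$ for a subtorus $D\subset T_M$.
\item[(3)] $\dim M=|\Phi/w|+\dim(\operatorname{Lie}T_k)^w$.
\end{itemize}
\end{lm}

\begin{proof}
In the split cases the $\omega_i$ restrict to the fundamental weights of $G$, and $w$ permutes a basis of $X_*(T)$. All three claims follow.

In the ramified cases, all $B$ are conjugate under $N_G(S)(K)$, so take the one given by Table 2. Each weight in the last column pairs to $1$ with the first root of its orbit and to $0$ with all other simple roots of $G$. It has the same stabilizer in $\mathfrak S_e$ as that root. It therefore defines an extension of $\chi_b$ to $T_M$. Together these extensions retract $T_M$ onto $T_G$, which gives (2).

For (1), take the Weyl module with this highest weight. Let $V_b$ be the sum of the Galois conjugates of the highest weight line. The simple roots of $G$ and the $\al_i$ outside $\sL$ have the same restrictions to $S$. So a $B$-dominant vector is also dominant for $H$.

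For (3), note that the simple roots extend to a basis of $X^*(T)$, since the center is connected. Hence $(w-1)X_*(T)$ is the coroot lattice of $\sL$, which is a direct summand. So $\dim(\operatorname{Lie}T_k)^w$ does not depend on the characteristic, and we may compute over $\mathbb C$.

Let $\gamma$ be the image under $\iota$ of the cyclic permutation matrix. That matrix has distinct eigenvalues, so the centralizer of $\gamma$ has dimension $\dim M$. On the other hand, $\gamma$ has order $e$ and represents $w$. A root fixed by $w$ is orthogonal to the roots of $\sL$, so $\gamma$ acts trivially on its root space. Thus each $w$-orbit of roots contributes exactly one invariant vector.
\end{proof}

\section{Fixed points in the building}

We use \cite{KP,Ti} for Bruhat--Tits theory. In a simply connected group, the stabilizer of a point fixes its facet pointwise. A smooth affine $O$-model is determined by its $O$-points, and a $K$-morphism of such models extends if it preserves $O$-points.

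Let $\cB$ be the reduced building of $H$, and $\cA$ the apartment of $T$. Write $\cH_y$ for the parahoric group scheme at $y$, $\fh_y$ for its Lie algebra, and $\fh_{y,r}$ for the Moy--Prasad lattices. Put $\fm=\operatorname{Lie}M$. Let $x_0\in\cA$ be the origin in the split cases. In the ramified cases, let it be the image under $\iota$ of the barycenter of the standard alcove of $\PGL_e$. Put
\[
\cA'=x_0+X_*(S)_\RR .
\]

\begin{lm}\label{flat}
The set $\cA'$ is the fixed set of $\theta_0$ in $\cA$, and it is the set of points of $\cB$ fixed by both $\theta$ and $S(O)$. It meets an alcove $C$, and $\theta_0^{-1}\theta$ is conjugation by an element of the Iwahori subgroup of $C$. Each $\theta_0$-orbit $J$ of simple affine roots of $C$ is a proper subset consisting of mutually orthogonal roots.
\end{lm}

\begin{proof}
For a finite group $F$ of automorphisms of order invertible in $k$, the set $\cB^F$ is the building of $(H^F)^\circ$ \cite[Theorem 1.9]{PY}. Taking $F=S[\ell]$ for a large prime $\ell$ shows that the fixed set of $S(O)$ is $\sL(K)\cA$. The split cases are now clear.

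In the ramified cases, $\sL(K)\cA$ is the product of $X_*(S)_\RR$ with $m$ copies of the building of $\PGL_e$. Both $\tau$ and $\tau_0$ act trivially on the first factor. On each other factor they have exactly one fixed point, the barycenter. Indeed, a norm on $E$ that is shifted by a constant under $\varpi$ is the valuation of $E$ up to a constant, and the same argument applies to the companion matrix.

A root vanishing on $S$ is a root of $\sL$, and its value at $x_0$ is not an integer. So $\cA'$ lies in no wall. Both matrices shift the chain $\varpi^jO_E$ by one step. Hence $\tau_0^{-1}\tau$ is bounded and fixes $\cA'$, so it lies in the Iwahori subgroup.

Finally, $\tau_0$ acts on the affine diagram by the rotation of $\tilde E_6$, the reflection of $\tilde E_7$, or the symmetry of $\tilde D_{n+1}$ exchanging the nodes $0,1$ and the nodes $n,n+1$.
\end{proof}

The next lemma replaces the averaging argument that is available in the tame case.

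\begin{lm}\label{strict}
\begin{itemize}
\item[(1)] Let $c\in C\cap\cA'$. The $\theta$-invariants in $\operatorname{gr}\fh=\bigoplus_r\fh_{c,r}/\fh_{c,r+}$ are the leading terms of elements of $\fm$. Each $\theta_0$-orbit of affine root lines carries an invariant vector with all coordinates nonzero.
\item[(2)] Let $y\in\bar C\cap\cA'$ and $X\in\fh$. If $(\theta-1)X\in\fh_y$, then $X\in\fm+\fh_y$.
\item[(3)] For such $y$, the closure $\cM_y$ of $M$ in $\cH_y$ is smooth.
\end{itemize}
\end{lm}

\begin{proof}
Over one period $0\le r<1$, the space $\operatorname{gr}\fh$ is the sum of $\operatorname{Lie}T_k$ and one line for each root. The Iwahori subgroup acts on it through $T(k)$. So $\theta$ acts on $\operatorname{Lie}T_k$ by $w$, and permutes the root lines according to $w$. The invariants therefore have dimension at most $|\Phi/w|+\dim(\operatorname{Lie}T_k)^w$, which is $\dim M$ by Lemma \ref{alg}. They contain $\operatorname{gr}\fm$, which has dimension $\dim M$. So equality holds throughout, and (1) follows.

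Suppose $(\theta-1)X\in\fh_{c,r}$. If $X$ has depth less than $r$, its leading term is invariant, and we remove it by subtracting an element of $\fm$. After finitely many steps we find $X\in\fm+\fh_{c,r}$. For $c$ close to $y$ and a suitable small $\epsilon>0$, we have $\fh_y=\fh_{c,-\epsilon}$. This proves (2).

By (2), the module $(\theta-1)\fh_y$ is a direct summand of $\fh_y$, of corank $\dim M$. So the kernel of $\theta-1$ on $\fh_y/t\fh_y$ has dimension $\dim M$. This kernel contains the Lie algebra of the special fiber of the flat group scheme $\cM_y$, which gives (3).
\end{proof}

Let $J=\{a_j\}$ be an orbit of simple affine roots. Choose $y\in\cA'$ in the interior of the face of $C$ where they vanish. The flag variety of the special fiber of $\cH_y$ is $(\PP^1)^J$, and its points are the alcoves around $y$. Let $o$ be the point corresponding to $C$.

\begin{lm}\label{panel}
The orbit of $o$ under the special fiber of $\cM_y$ is the whole set $\Gamma$ of $\theta$-fixed points of $(\PP^1)^J$. Each projection maps this orbit isomorphically onto $\PP^1$.
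\end{lm}

\begin{proof}
The automorphism $\theta$ fixes $o$ and permutes the factors cyclically. So each projection is injective on $\Gamma$, and a point of $\Gamma\setminus\{o\}$ differs from $o$ in every coordinate.

Apply Lemma \ref{strict}(1), with $c$ close to $y$, to the orbits $J$ and $-J$. We get elements $X^+,X^-\in\fm\cap\fh_y$. In the reductive quotient, $X^+$ becomes $\sum c_jX_{a_j}$, and $X^-$ becomes $\sum c'_jX_{-a_j}$ modulo the Borel subalgebra, with all $c_j,c_j'\ne0$. The vector field of $X^+$ has no zero on $\Gamma\setminus\{o\}$. That of $X^-$ is nonzero at $o$ in each factor.

Hence a closed orbit in $\Gamma$ has positive dimension. It projects onto $\PP^1$, so it is all of $\Gamma$. The projections are bijective, and they are \'etale because of $X^-$ and equivariance.
\end{proof}

\begin{prop}\label{bldg}
We have $\cB^\theta=G(K)\cdot(\bar C\cap\cA')$. There is a $G(K)$-equivariant bijection from the building of $G$ onto $\cB^\theta$, which maps the apartment of $S$ affinely onto $\cA'$.
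\end{prop}

\begin{proof}
Let $C'\ne C$ be a $\theta$-stable alcove. Choose a wall of $C$ separating it from $C'$, and let $J$ be the orbit of this wall. The projection $C''$ of $C'$ to the face of type $J$ is $\theta$-stable, and it is closer to $C'$ than $C$ is. By Lemma \ref{panel}, an element of $M(K)$ moves $C''$ to $C$. By induction on the distance, $M(K)$ is transitive on $\theta$-stable alcoves.

A point of $\cB^\theta$ lies in the closure of such an alcove, namely the projection of $C$ to its facet. Also $\bar C^\theta=\bar C\cap\cA'$. Since $M(K)=G(K)D(K)$ and $D(K)$ preserves $\cA'$, we get $\cB^\theta=G(K)\cA'$.

By Lemma \ref{flat}, the group $N=N_G(S)(K)$ preserves $\cA'$. It acts affinely, with the usual linear parts, and $S(K)$ acts by the usual translations. This characterizes the apartment of $S$ \cite[1.2]{Ti}, so there is an $N$-equivariant affine isomorphism $j$ from that apartment to $\cA'$.

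Let $p$ be a vertex of the apartment. The bounded group $G(K)_p$ fixes a point of the closed convex set $\cB^\theta$. This point lies in $\cA'$, because $G(K)_p\supset S(O)$. It equals $j(p)$, because $N\cap G(K)_p$ has only one fixed point in the apartment. For any point $x$ of the apartment, $G(K)_x$ fixes the vertices of the facet of $x$. It therefore fixes their images, and $j(x)$ by convexity.

So $gx\mapsto gj(x)$ is well defined. It is injective, since any two points lie in a common apartment, and it is surjective by the above.

The group $G(K)_x$ is constant for $x\in C\cap\cA'$. It is strictly larger at an interior point of a face of type $J$. This follows from Lemma \ref{panel}, since the bounded elements of $D(K)$ fix $C$. Hence $C\cap\cA'$ is an alcove of $G$, which gives the first assertion.
\end{proof}

We now identify the building of $G$ with $\cB^\theta$. Let $W_H$ be the affine Weyl group of $H_0$, and let $I_G$ and $I_H$ be the Iwahori subgroups of $LG$ and $LH_0$ at $C$.

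\begin{cor}\label{compat}
\begin{itemize}
\item[(1)] For $x\in\bar C\cap\cA'$ we have $\cM_x=\cG_x\rtimes\cD$, where $\cD$ is the smooth affine model of $D$ whose $O$-points are the bounded elements of $D(K)$. In particular, $\cG_x$ is a closed subgroup of the parahoric group scheme of $H_0$ at $x$.
\item[(2)] $W_G=W_H^\theta$, with simple reflections $s_J=\prod_{j\in J}s_j$. The Bruhat order of $W_G$ is induced from $W_H$, and $I_GvI_G\subset I_HvI_H$ for $v\in W_G$.
\item[(3)] Let $P_{s_J}\subset LG$ and $P_J\subset LH_0$ be the standard parahoric subgroups. The composite of
\[
P_{s_J}/I_G\longrightarrow P_J/I_H=(\PP^1)^J
\]
with each projection is an isomorphism.
\end{itemize}
\end{cor}

\begin{proof}
Both sides of (1) are smooth affine models of $M$. They have the same $O$-points, because the bounded elements of $D(K)$ fix $\cA'$.

The product $s_J$ acts on $\cA'$ as the reflection in the face of type $J$. The descent sets of an element of $W_H^\theta$ are unions of orbits $J$, so the $s_J$ generate $W_H^\theta$. This group acts faithfully on $\cA'$, hence equals $W_G$. A representative of $v$ in $G(K)$ maps $C$ to $vC$, which gives the inclusion of double cosets. If $vs_J<v$, then in either group $u\le v$ is equivalent to $\min(u,us_J)\le vs_J$. So the Bruhat orders agree, by induction on $v$.

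Finally, $\cD$ fixes $o$. By (1), the map from $P_{s_J}/I_G\cong\PP^1$ to the orbit of Lemma \ref{panel} is therefore separable. It is bijective by Proposition \ref{bldg}. This proves (3).
\end{proof}

\section{Affine flag varieties and lattices}

Fix $x\in\bar C\cap\cA'$. The following proposition completes the proof of Theorem \ref{main}(1).

\begin{prop}\label{fix}
The map $\Fl_{G,x}\to\Fl_{H_0,x}$ is a closed immersion. In the split cases and in the ramified exceptional cases, $\Fl_{M,x}$ is the fixed-point ind-scheme $\Fl_{H,x}^\theta$.
\end{prop}

\begin{proof}
Since $\cG_x$ is a closed subgroup and $t$ is a nonzerodivisor in $R\ps t$, the map is a monomorphism. Let $X'\subset\Fl_{H_0,x}$ be a projective subscheme. Its preimage in $LH_0$ is quasi-compact, and so is its preimage in the closed subgroup $LG$. Hence the preimage of $X'$ in $\Fl_{G,x}$ is closed in a projective piece of $\Fl_{G,x}$. A proper monomorphism is a closed immersion, which gives the first claim. In the same way $\Fl_{M,x}\to\Fl_{H,x}^\theta$ is a closed immersion. It remains to show that it is surjective on points with values in each finite local $k$-algebra $R$.

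First take $R=k$. Let $H(K)^1$ be the subgroup generated by the parahoric subgroups. In the cases at hand $H(K)=M(K)H(K)^1$. Indeed, in the exceptional ramified cases $\tau$ generates $H(K)/H(K)^1\cong\mathbb Z$: the generating character of $H$ restricts to $\det$ on $\GL_e$. So consider a fixed point represented by $h\in H(K)^1$. Then $hx\in\cB^\theta$, so $hx=gy$ with $g\in G(K)$ and $y\in\bar C$. Since $H(K)^1$ preserves types, $y=x$, and hence $h\in g\cH_x(O)$.

For general $R$, choose a one-dimensional ideal $(\epsilon)\subset R$ and use induction on $\dim R$. Since $M$ and $\cH_x$ are smooth, we may assume that the fixed point is represented by $1+\epsilon X$ with $X\in\fh$. Then $(\theta-1)X\in\fh_x$. By Lemma \ref{strict}(2), we may take $X\in\fm$.
\end{proof}

For the rest of this section, $H_0$ is of type $E_6$ with $e=3$, or of type $E_7$ with $e=2$. The lattice $X^*(T)$ is spanned by the root lattice $Q$ and one weight of $V$. Give it the symmetric form whose values on weights of $V$ are
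\[
(\lambda,\mu)=(\bar\lambda,\bar\mu)-1/e ,
\]
where the bar denotes restriction to $H_0$ and roots have square length $2$. This form is integral, and its determinant is $e\cdot(-1/e)=-1$. View it as a tensor $\Omega_0\in\operatorname{Lie}T\otimes\operatorname{Lie}T$, and put
\[
\Omega=\Omega_0+\sum_{a\in\Phi}X_a\otimes X_{-a},
\]
for a Chevalley basis with $[X_a,X_{-a}]=a^\vee$. This is a perfect tensor on $\operatorname{Lie}H$ over $\mathbb Z$. On $V\otimes V$ it differs from the Casimir operator of $H_0$ by a scalar, so it is $H$-invariant.

\begin{lm}\label{orbit}
Over $k$, the stabilizer scheme of $\Omega$ in $\GL(V)$ is $H$, and the orbit of $\Omega$ is closed.
\end{lm}

\begin{proof}
Write $\fh_k=\operatorname{Lie}H_k$. The contractions of $\Omega$ span $\fh_k$, so the stabilizer normalizes $\fh_k$. Let $X\in\mathrm{End}(V_k)$ be an element of weight $\beta$ that normalizes $\fh_k$.

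Suppose $\beta\ne0$. Then $\beta\in Q$ has square length at most $6$, so it is primitive in $Q$, which is a direct summand of $X^*(T)$. Thus $\beta(h)\ne0$ for some $h\in\operatorname{Lie}T_k$, and $X=\beta(h)^{-1}[h,X]\in\fh_k$.

Suppose $\beta=0$. After subtracting an element of $\operatorname{Lie}T_k$, we may assume that $X$ commutes with all $X_{-\al_i}$. These operators generate $V_k$ from its highest weight line, so $X$ is a scalar.

Hence the stabilizer is smooth with identity component $H$. Any of its $k$-points induces an automorphism of $H_0$ that preserves the class of $V$, and is therefore inner. By Schur's lemma the point lies in $H$.

Suppose the orbit is not closed. By Kempf's theorem \cite[\S3]{Ke}, some cocharacter sends $\Omega$ to a limit outside the orbit, and its parabolic subgroup contains $H$. As $V_k$ is irreducible, this cocharacter is scalar. But scalars fix $\Omega$, a contradiction.
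\end{proof}

For $x\in\frac1nX_*(T)$, define the standard chain by
\[
\Lambda_i=\bigoplus_\lambda t^{\lceil i/n-\langle\lambda,x\rangle\rceil}\,V_\lambda\otimes O,
\]
where $\lambda$ runs over the weights of $V$.

\begin{lm}\label{chain}
The functor of $n$-chains satisfying condition (1) of Theorem \ref{lat} is a disjoint union of affine flag varieties $\Fl_{H,x}$, with $x\in\frac1nX_*(T)$.
\end{lm}

\begin{proof}
Put $u^n=t$. The assignment $L_\bullet\mapsto\mathbb L=\bigoplus_{0\le i<n}u^{-i}L_i$ identifies $n$-chains with $\mu_n$-stable $R\ps u$-lattices in $V\otimes R\ls u$. Condition (1) says that $\Omega$ preserves $\mathbb L\otimes\mathbb L$. The standard chain gives $\mathbb L_x=(nx)(u)^{-1}V\ps u$.

In a local basis of $\mathbb L$, the operator $\Omega$ has entries in $R\ps u$. It satisfies the equations of the closed orbit of Lemma \ref{orbit} after inverting $u$, and hence already over $R\ps u$. So the scheme $\mathcal I_x$ of $\Omega$-preserving isomorphisms $\mathbb L_x\to\mathbb L$ is smooth over $R\ps u$, with an action of $\mu_n$.

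At a geometric point of $\operatorname{Spec}R$, the grading of $\mathbb L/u\mathbb L$ gives a homomorphism $\mu_n\to H$. It factors through a maximal torus: the \'etale part is central in its connected centralizer, and the connected part lies in a maximal torus of that centralizer. Thus, for some $x$, the scheme $\mathcal I_x$ has a $\mu_n$-fixed point over $u=0$ and the given geometric point.

Fixed points of $\mu_n$ on a smooth scheme are smooth \cite[A.8.10]{CGP}. So this point extends modulo $u$ to an \'etale neighborhood $R'$. It lifts equivariantly to $R'\ps u$, by smoothness and the linear reductivity of $\mu_n$. Inverting $u$, we obtain $g\in H(R'\ls t)$ with $L_\bullet=g\Lambda_\bullet$.

For the same reason, the equivariant automorphisms of $(\mathbb L_x,\Omega)$ form a smooth affine model of $H$. Its $O$-points are those of $\cH_x$, so it is $\cH_x$. Hence the functor is covered by open orbits $LH/L^+\cH_x$.
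\end{proof}

\begin{proof}[Proof of Theorem \ref{lat}]
Every facet of $\bar C\cap\cA'$ contains a rational point. Lift it to $x\in\frac1nX_*(T)$, with $e\mid n$. Since $\tau$ fixes the image of $x$ in $\cB$, it shifts the standard chain. Its determinant on $V$ has valuation $\dim V/e$, so $\tau\Lambda_i=\Lambda_{i+n/e}$. By Lemma \ref{chain}, conditions (1) and (4) define $\Fl_{H,x}$. Condition (2) says that the point is fixed by $\theta$. By Proposition \ref{fix}, conditions (1), (2) and (4) define $\Fl_{M,x}$.

The branching rules $27=1+1+1+8+8+8$ and $56=1+1+27+27$ show that $V^G$ is spanned by $e$ weight vectors, whose weights the Galois group permutes like the embeddings of $E$. These weights have square length $1$. Their mutual products are $-1$ if $e=3$, and $-2$ if $e=2$. So their Gram determinant is $-4$ or $-3$.

The character lattice of $M$ is the orthogonal complement of a primitive sublattice $D_4$ or $E_6$ in the unimodular lattice $X^*(T)$. Its discriminant is therefore $4$ or $3$ in absolute value, and the weights form a basis of it. Hence $V^G$ is an $E$-line, on which $M$ acts through an isomorphism $\chi\colon M/G\to\Res_{E/K}\Gm$.

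The lattice $\Lambda_0\cap V^G$ is stable under $\cD(O)=O_E^\times$, so it is an $O_E$-lattice. For $L_\bullet=m\Lambda_\bullet$ with $m\in LM(R)$, condition (3) now says that $\chi(m)\in L^+\cD(R)$. By Corollary \ref{compat}(1), this cuts out $\Fl_{G,x}$.
\end{proof}

\section{A criterion for reducedness}

In this section $G$ is any absolutely simple simply connected $K$-group with reduced relative root system. We keep the notation $S$, $T_G$, $\chi_b$, $K_b$, $O_b$. Let $W$ be the affine Weyl group, $C$ an alcove in the apartment of $S$, and $I$ its Iwahori subgroup. Put $\Fl=LG/I$, with Schubert varieties $Y_v$. For a simple reflection $s$, let $\pi_s\colon\Fl\to LG/P_s$ be the standard $\PP^1$-bundle. A tilde denotes the preimage in $LG$, and $\dot v\in G(K)$ denotes a representative of $v$.

\begin{thm}\label{crit}
Let $(Z_v)_{v\in W}$ be projective closed subschemes of $\Fl$ with the following properties.
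\begin{itemize}
\item[(i)] $Z_v$ is $I$-stable, $(Z_v)_{\rm red}=Y_v$, and $\tilde Z_v^{-1}=\tilde Z_{v^{-1}}$.
\item[(ii)] If $v<vs$, then $Z_v\subset Z_{vs}=\pi_s^{-1}(\bar Z)$ for a closed subscheme $\bar Z$, and the map $\cO_{\bar Z}\to\pi_{s*}\cO_{Z_v}$ is surjective.
\item[(iii)] Let $B\supset T_G$ be a Borel subgroup, $c\in C$ and $u\in W$. Let $\beta\in W$ be a translation such that $\beta u(c)-c$ is $B$-dominant. If $R$ is a finite local $k$-algebra and $h\in T_G(R\ls t)$ satisfies $h\dot u\in\tilde Z_{\beta u}(R)$, then
\[
\chi_b(h\dot\beta^{-1})\in O_b\otimes_OR\ps t\quad\text{for all simple roots }b.
\]
\end{itemize}
Then $Z_v=Y_v$ for all $v$.
\end{thm}

Let $\cN_v$ be the nilradical of $\cO_{Z_v}$. Its support is a union of cells; let $\Sigma_v\subset W$ be the set indexing them. A \emph{witness} for $(u,v)$ is an element of $\tilde Z_v(R)\setminus\tilde Y_v(R)$, for some finite local $k$-algebra $R$, whose reduction to $k$ is a representative of $u$. A witness exists exactly when $u\in\Sigma_v$: one takes for $R$ the quotient of $\cO_{Z_v,u}$ by a high power of its maximal ideal.

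Suppose that some $\Sigma_v$ is nonempty. Call $(u,v)$ \emph{critical} if $u\in\Sigma_v$ and $\ell(v)-\ell(u)$ is minimal among all such pairs.

\begin{lm}\label{move}
Let $(u,v)$ be critical, with witness $g$. Suppose $\ell(yux)=\ell(y)+\ell(u)+\ell(x)$. Then $\ell(yvx)=\ell(y)+\ell(v)+\ell(x)$, and $(yux,yvx)$ is critical with witness $\dot yg\dot x$.
\end{lm}

\begin{proof}
By (i), inversion preserves critical pairs and witnesses. So it suffices to treat $y=1$ and $x=s$ with $us>u$. By minimality, $us\notin\Sigma_v$. If $vs<v$, then $Z_v$ is a pullback under $\pi_s$ and $\Sigma_vs=\Sigma_v$, a contradiction. Hence $vs>v$.

Put $p=\pi_s(u)$. Apart from $u$, the fiber over $p$ lies in the cell of $us$. It therefore meets the support of $\cN_v$ only in $u$. So this support is finite over a neighborhood of $p$, and
\[
(\pi_{s*}\cN_v)_p=\cN_{v,u}.
\]
Choose an element of $\cN_{v,u}$ that is nonzero on $g$. By (ii), it is the pullback of a function $f\in\cO_{\bar Z,p}$. Since $Y_v$ surjects onto $\bar Z_{\rm red}$, this function vanishes on $\bar Z_{\rm red}$. Thus $\pi_s(g)$ does not factor through $\bar Z_{\rm red}$, which means that $g\dot s\in\tilde Z_{vs}(R)\setminus\tilde Y_{vs}(R)$. The difference of lengths is unchanged.
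\end{proof}

\begin{lm}\label{sl2}
Let $\nu\in W$ be a regular $B$-dominant translation, $b$ a simple root, and $R$ a finite local $k$-algebra. Let $f\in O_b\otimes_OR\ps t$ be invertible after inverting $t$. Then $b^\vee(f)\dot\nu^N\in\tilde Y_{\nu^N}(R)$ for all large $N$.
\end{lm}

\begin{proof}
Use the homomorphism $\Res_{K_b/K}\SL_2\to G$ attached to $b$, and let $\varpi$ be a uniformizer of $K_b$. Fix $r$ such that the lower unipotent matrices with entry in $\varpi^rO_b$ lie in $I$. Over $R\ps\epsilon$, consider
\[
A(\epsilon)=\begin{pmatrix}f+\epsilon&\varpi^{-r}f^{-1}\\ \epsilon\varpi^r&f^{-1}\end{pmatrix},
\qquad\det A(\epsilon)=1.
\]
The element $a=f+\epsilon$ is a unit of $R\ls\epsilon\ps\varpi$, and
\[
A(\epsilon)=\begin{pmatrix}1&0\\ \epsilon\varpi^r/a&1\end{pmatrix}
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
\begin{pmatrix}1&\varpi^{-r}f^{-1}/a\\0&1\end{pmatrix}.
\]
The first two factors lie in $I$. For large $N$, the third lies in $\dot\nu^NI\dot\nu^{-N}$. So $A(\epsilon)\dot\nu^N$ is a point of $\tilde Y_{\nu^N}$ over $R\ls\epsilon$. Since $\tilde Y_{\nu^N}$ is closed, the same holds over $R\ps\epsilon$.

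Now set $\epsilon=0$. The matrix $A(0)$ is $b^\vee(f)$ times an upper unipotent matrix, and the latter lies in $\dot\nu^NI\dot\nu^{-N}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Suppose that $(u,v)$ is critical. Write a witness as $g\dot u$, with $g\equiv1$ modulo the maximal ideal of $R$. Fix $c\in C$. Choose a regular translation $\nu\in W$ such that the ray from $c$ in direction $\nu$ contains a point $c'$ of $uC$. Let $B=T_GU$ be the Borel subgroup for which $\nu$ is dominant. For $N_1,N_2\ge0$ put
\[
y=\nu^{N_1},\qquad x=u^{-1}\nu^{N_2}u .
\]
The points $c-N_1\nu$, $c$, $c'$, $c'+N_2\nu$ lie in this order on a line. They belong to the alcoves $y^{-1}C$, $C$, $uC$, $uxC$. So $\ell(yux)=\ell(y)+\ell(u)+\ell(x)$, and Lemma \ref{move} applies.

\emph{Step 1: $\beta=vu^{-1}$ is a translation.} Let $\bar\beta$ be the linear part of $\beta$. The alcove $vxC$ contains $\beta(c')+N_2\bar\beta\nu$. If $\bar\beta\ne1$, there is a root $a$ with $a(\nu)>0>a(\bar\beta\nu)$. For large $N_1$ and $N_2$, some wall parallel to $\ker a$ then separates $C$ from both $y^{-1}C$ and $vxC$. This contradicts $\ell(yvx)=\ell(y)+\ell(vx)$.

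\emph{Step 2: there is a witness in the torus.} Since $g\equiv1$, it lies in the big cell. Write $g=n_-hn_+$, with $n_-\in U^-(R\ls t)$, $h\in T_G(R\ls t)$ and $n_+\in U(R\ls t)$, all congruent to $1$. For large $N_1$ and $N_2$, the element $n_-$ lies in the Iwahori subgroup of $y^{-1}C$, and $n_+$ lies in that of $uxC$. So, with $N=N_1+N_2$,
\[
\dot y\,g\dot u\,\dot x\in I(R)\cdot h\dot\nu^N\dot u\cdot I(R).
\]
By Lemma \ref{move} and Step 1, we conclude that
\begin{equation}\label{wit}
h\dot\nu^N\dot u\in\tilde Z_{\nu^Nv}(R)\setminus\tilde Y_{\nu^Nv}(R)\qquad\text{for all large }N.
\end{equation}

\emph{Step 3: there is no such witness.} For large $N$, the vector $\nu^Nv(c)-c$ is dominant. Apply (iii) to $\nu^Nu$ and $\beta$. It gives $h\dot\beta^{-1}=\prod_bb^\vee(f_b)$, with each $f_b$ as in Lemma \ref{sl2}. Let $d$ be the number of simple roots, and put $\dot v=\dot\beta\dot u$. For large $N$,
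\[
h\dot\nu^{dN}\dot u=\Big(\prod_bb^\vee(f_b)\dot\nu^N\Big)\dot v\ \in\ \tilde Y_{\nu^N}(R)\cdots\tilde Y_{\nu^N}(R)\cdot\tilde Y_v(R).
\]
By Lemma \ref{move}, $\ell(\nu^{dN}v)=d\,\ell(\nu^N)+\ell(v)$. The twisted product of these Schubert varieties is reduced, so it maps scheme-theoretically into $Y_{\nu^{dN}v}$. Thus $h\dot\nu^{dN}\dot u\in\tilde Y_{\nu^{dN}v}(R)$, which contradicts \eqref{wit}.
\end{proof}

\section{Proof of the main theorem}

We return to the groups of Table 1 and prove Theorem \ref{main}(2). We use two known facts about the split group $H_0$. Its Schubert varieties, in all affine flag varieties, are normal. Their scheme-theoretic intersections are reduced. See \cite{Fa} and \cite[Theorem 8.4 and \S9]{PR}; the second fact follows from compatible Frobenius splitting, and in characteristic zero by spreading out \cite[\S1.6]{BK}.

It suffices to work at Iwahori level. Indeed, the preimage of a Schubert variety of $\Fl_{G,x}$ is the Iwahori Schubert variety of an element $v$ that is maximal in its coset. The same $v$ is then maximal in its coset for $H_0$. For $v\in W_G$, put
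\[
Z_v=X_v\cap\Fl_G\subset\Fl_G=LG/I_G .
\]
This is a projective scheme by Proposition \ref{fix}. We check the three conditions of Theorem \ref{crit}.

\emph{Condition (i).} By Corollary \ref{compat}(2), the support of $Z_v$ is $Y_v$. Inversion in $LH_0$ exchanges $\tilde X_v$ and $\tilde X_{v^{-1}}$, and $\tilde Z_v=LG\cap\tilde X_v$.

\emph{Condition (ii).} Let $s=s_J$ and $v<vs$. Then $v$ is minimal in its coset under the group generated by the $s_j$, $j\in J$. Let $\bar X$ be the image of $X_v$ in $LH_0/P_J$, and let $\bar Z$ be the preimage of $\bar X$ in $LG/P_s$. Then $X_{vs}$ is the preimage of $\bar X$, so $Z_{vs}=\pi_s^{-1}(\bar Z)$.

For $j\in J$, let $\pi_j\colon\PP_j\to\bar X$ be the $\PP^1$-bundle obtained by restricting $LH_0/P_{J\setminus j}\to LH_0/P_J$. Let $X^j\subset\PP_j$ be the image of $X_v$, and let $\mathcal J_j$ be its ideal sheaf. The map $X^j\to\bar X$ is birational and $\bar X$ is normal, so $\pi_{j*}\cO_{X^j}=\cO_{\bar X}$. Hence $R^1\pi_{j*}\mathcal J_j=0$. By Castelnuovo--Mumford regularity, $\mathcal J_j$ is a quotient of a sum of copies of $\cO(-1)$, \'etale locally on $\bar X$.

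The sets $J\setminus j$ have empty intersection. By Deodhar's criterion \cite[Theorem 2.6.1]{BB}, we have $u\le v$ if and only if this inequality holds modulo each of the parabolic subgroups of type $J\setminus j$. So $X_v$ is the intersection of the preimages of the $X^j$. This holds as schemes, because intersections of Schubert varieties are reduced.

By Corollary \ref{compat}(3), each map $Z_{vs}\to\PP_j\times_{\bar X}\bar Z$ is an isomorphism of $\PP^1$-bundles. The ideal $\mathcal J$ of $Z_v$ in $Z_{vs}$ is generated by the pullbacks of the $\mathcal J_j$. It is therefore again, \'etale locally on $\bar Z$, a quotient of a sum of copies of $\cO(-1)$. Since the fibers have dimension one, $R^1\pi_{s*}\mathcal J=0$. Hence $\cO_{\bar Z}\to\pi_{s*}\cO_{Z_v}$ is surjective.

\emph{Condition (iii).} Put $v=\beta u$. Let $V'$ and $V_b\subset V'$ be given by Lemma \ref{alg}(1), and let $\chi$ be the $S$-weight of $V_b$. Write $V'_{z,r}$ for the Moy--Prasad lattices of $V'$ at $z\in\cA$. Thus $V'_{z,r}$ is spanned by the elements $t^iy$, where $y$ is an integral vector of weight $\psi$ and $i+\langle\psi,z\rangle\ge r$.

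The vector $v(c)-c$ is dominant, so $m=\langle\chi,v(c)-c\rangle$ is the largest value of a weight of $V'$ on it. Hence
\[
\dot vV'_{c,r}=V'_{v(c),r}\subset V'_{c,r-m}.
\]
The condition
\[
g\,(V'_{c,r}\otimes_OR\ps t)\subset V'_{c,r-m}\otimes_OR\ps t
\]
on $g\in LH_0(R)$ is closed, is invariant under $I_H$ on both sides, and holds for $\dot v$. Since $X_v$ is reduced, it holds on all of $\tilde X_v$.

Take $g=h\dot u$, and put $\Lambda=V_b\cap V'_{u(c),r}$. On the $S$-weight space of $\chi$, the lattices $V'_{c,r-m}$ and $V'_{v(c),r}$ agree. So $V_b\cap V'_{c,r-m}=\dot\beta\Lambda$. Intersecting the inclusion above with $V_b\otimes_KR\ls t$ gives
\[
h\,(\Lambda\otimes_OR\ps t)\subset\dot\beta\,(\Lambda\otimes_OR\ps t).
\]
The lattice $\Lambda$ is stable under the bounded elements of $T_G(K)$, hence under $O_b^\times$, so it is a free $O_b$-module. Therefore $\chi_b(h\dot\beta^{-1})\in O_b\otimes_OR\ps t$.

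Theorem \ref{crit} now gives $Z_v=Y_v$. In the split cases $\Fl_{G,x}=\Fl_{H_0,x}^\theta$ by Proposition \ref{fix}, so $Y_v=X_v^\theta$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
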